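\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sEnd}{\mathscr E\!\mathit{nd}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\O}{\mathscr O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\m}{\mathfrak m}
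\newcommand{\p}{\mathfrak p}
\newcommand{\dif}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{\bigwedge\nolimits}
\newcommand{\sE}{\mathscr E}
\newcommand{\sL}{\mathscr L}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Free divisors and logarithmic forms of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a reduced divisor in a smooth $n$-dimensional space. We show that
$D$ is free as soon as its sheaf of logarithmic $p$-forms is free for a single
$1 \le p \le n-1$. This was known for hyperplane arrangements in
characteristic zero, by a recent theorem of Abe. Our result covers all
divisors and all multiarrangements, in every characteristic.

In characteristic zero we prove more. If the non-free locus of $D$ has a
component of codimension $c$, then the sheaf of logarithmic $p$-forms has
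projective dimension at least $\min\{p,\, n-p,\, \lceil c/4 \rceil\}$. This
bound is attained for $p \le c/4$, and it is optimal up to a factor of four
for all $p \le n/2$. Both theorems are special cases of results about exterior
powers of reflexive modules. The second is proved by letting a general linear
Lie superalgebra act on the fibre of a minimal free resolution.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $X$ be a complex manifold of dimension $n$ and $D \subset X$ a reduced
divisor. Following Saito~\cite{Sai80}, one calls $D$ \emph{free} at $x \in X$
if $\Omega_X^1(\log D)$ is free at $x$. In this case, all the sheaves
$\Omega_X^p(\log D)$ are free at $x$. For $p = 0$ and $p = n$ they are free
whatever $D$ is, but for the remaining degrees one may ask about the converse.

\begin{ques}[Freeness in a single degree] \label{ques:free}
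Suppose that $\Omega_X^p(\log D)$ is free at $x$ for one value
$1 \le p \le n-1$. Is $D$ free at $x$?
\end{ques}

The case $p = n-1$ follows from duality. In intermediate degrees, the
difficulty is that $\Omega_X^p(\log D)$ is only the reflexive hull of
$\ext^p \Omega_X^1(\log D)$, and its generators need not be products of
$1$-forms. Abe~\cite{Abe26} recently answered Question~\ref{ques:free}
affirmatively for hyperplane arrangements over a field of characteristic zero.
We know of no earlier answer for general divisors, or for arrangements in
positive characteristic. The corresponding question about reflexive forms on a
singular space has a negative answer, as shown by
Graf~\cite[Prop.~1.5]{Gra15}.

Many results about free divisors extend to \emph{tame} divisors, those
satisfying $\pd \Omega_X^p(\log D) \le p$ for all $p$; see for
instance~\cite{Wal17}. Question~\ref{ques:free} asks for a bound in the
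opposite direction, and so it has a quantitative form.

\begin{ques}[Projective dimension in a single degree] \label{ques:pd}
If $D$ is not free at $x$, how small can the projective dimension of
$\Omega_X^p(\log D)_x$ be?
\end{ques}

If $\Omega_X^1(\log D)$ is known to have a short resolution, then Lebelt's
resolutions of exterior powers~\cite{Leb77} can be used to resolve the sheaves
of higher degree. This approach to logarithmic forms is taken
in~\cite{MS01, DS12}. Question~\ref{ques:pd} requires an argument running the
other way, since nothing is assumed about $1$-forms.

\subsection{Main results}

Throughout the paper, $p$ denotes a degree, never a characteristic.

\subsubsection{Divisors and arrangements}

Our first theorem settles Question~\ref{ques:free}.

\begin{thm}[Freeness criterion for divisors] \label{thm:free div}
Let $X$ be a complex manifold, or a smooth variety over a perfect field, of
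dimension $n$. Let $D \subset X$ be a reduced divisor and $x \in X$. If
$\Omega_X^p(\log D)_x$ is free for some $1 \le p \le n-1$, then $D$ is free
at $x$.
\end{thm}

For Question~\ref{ques:pd}, we obtain the following bound. As far as we know,
it is new for hyperplane arrangements as well.

\begin{thm}[Lower bound for divisors] \label{thm:pd div}
Let $X$ and $D$ be as in Theorem~\ref{thm:free div}, with ground field of
characteristic zero. Suppose that the locus where $D$ is not free has an
irreducible component of codimension $c$ passing through $x$. Then
\[ \pd \Omega_X^p(\log D)_x \;\ge\; \min\{\, p,\ n-p,\ \lceil c/4 \rceil \,\}
   \qquad \text{for all } 1 \le p \le n-1. \]
\end{thm}

The next proposition shows that this is the best possible bound for
$p \le c/4$, and that for $p \le n/2$ it cannot be improved by more than a
factor of four.

\begin{prp}[Sharpness] \label{prp:sharp}
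Let $4 \le c \le n$, let $(0 \in D_0) \subset \C^c$ be an isolated
hypersurface singularity, and set $D = D_0 \times \C^{n-c}$. Then the non-free
locus of $D$ is $\{0\} \times \C^{n-c}$, and
$\pd \Omega_{\C^n}^p(\log D)_0 \le \min\{p,\ c-2\}$ for all $p$.
\end{prp}

The same results hold for the modules $D^p(\cA, \mathbf m)$ of logarithmic
$p$-derivations of a multiarrangement, whose definition is recalled in
Section~\ref{sec:log}.

\begin{cor}[Multiarrangements] \label{cor:arr}
Let $(\cA, \mathbf m)$ be a central multiarrangement in $k^n$, where $k$ is
any field, and let $1 \le p \le n-1$. Then $(\cA, \mathbf m)$ is free if and
only if $D^p(\cA, \mathbf m)$ is free. If $k$ has characteristic zero and the
non-free locus has a component of codimension $c$, then
$\pd D^p(\cA, \mathbf m) \ge \min\{p,\, n-p,\, \lceil c/4 \rceil\}$.
\end{cor}

\subsubsection{Reflexive modules}

All of the above is deduced from two theorems about the reflexive exterior
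powers $\ext^{[p]} M := (\ext^p M)^{**}$ of a module $M$.

\begin{thm}[Modules with a free exterior power] \label{thm:free mod}
Let $R$ be a noetherian normal local domain and $M$ a reflexive $R$-module of
rank $r$. Assume that $\ext^{[p]} M$ is free for some $1 \le p \le r-1$.
\begin{enumerate}
\item\label{itm:free.1} If $R$ is strictly henselian, then
$M \cong L^{\oplus r}$ for a reflexive module $L$ of rank one whose divisor
class is killed by $p$.
\item\label{itm:free.2} If $R$ is regular, or more generally a complete
intersection which is regular in codimension two, then $M$ is free.
\end{enumerate}
\end{thm}

Conversely, every module as in~(\ref{thm:free mod}.\ref{itm:free.1}) has a
free $p$-th reflexive exterior power. So over a strictly henselian ring,
$p$-torsion in the class group is the only obstruction. This accounts for the
Veronese cones of~\cite[Prop.~1.5]{Gra15}.

\begin{thm}[Projective dimension of exterior powers] \label{thm:pd mod}
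Let $R$ be a regular local ring containing $\Q$ and $M$ a reflexive $R$-module
of rank $r$. Suppose that the non-free locus of $M$ has a minimal prime of
height $c$. Then
\[ \pd_R \ext^{[p]} M \;\ge\; \min\{\, p,\ r-p,\ \lceil c/4 \rceil \,\}
   \qquad \text{for all } 1 \le p \le r-1. \]
\end{thm}

\subsection{Outline of proofs}

For Theorem~\ref{thm:free mod}, a basis of $\ext^{[p]} M$ defines a map from
the free locus of $M$ to a homogeneous space. This space is affine, so the map
extends to all of $\Spec R$. As a result, the structure group of $M$ reduces
to the group scheme $\mu_p$ of scalars. The use of affine homogeneous spaces
to extend torsors goes back to Colliot-Th\'el\`ene and
Sansuc~\cite[\S 6]{CTS79}.

For Theorem~\ref{thm:pd mod}, we may assume that $M$ is a vector bundle $\sE$
on the punctured spectrum. In the spirit of Horrocks~\cite{Hor64}, we extend
bundles across the closed point by complexes of free modules. Let $P$ be the
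minimal free resolution of $\ext^{[p]} M$. If $P$ is short, then the direct
summand $\sEnd(\sE)$ of $\sEnd(\ext^p \sE)$ extends to a direct summand of
$P \otimes P^\vee$. Its algebra structure extends too, and so do the quadratic
identities satisfied by its action on $\ext^p \sE$.

We then restrict to the closed point. There the algebra becomes $\End(W)$ for
a graded vector space $W$, and the Lie superalgebra $\mathfrak{gl}(W)$ acts on
the fibre of $P$. The quadratic identities are the familiar ones from the
realization of $\mathfrak{gl}(W)$ by creation and annihilation operators,
cf.~\cite{How89}. Since $M$ is not free, $W$ contains a vector of odd degree.
Using it, we produce two nonzero vectors in the fibre of $P$ whose degrees
differ by at least $\min\{p, r-p\}$.

\subsection{Open problems}

Theorem~\ref{thm:pd div} does not answer Question~\ref{ques:pd} exactly for
all $p$. The denominator four appears because the associative law is an
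identity between tensors with four indices. We do not know whether
$\lceil c/4 \rceil$ can be replaced by $c-2$, the largest value allowed by
Proposition~\ref{prp:sharp}. We also do not know whether
Theorem~\ref{thm:pd mod} holds in positive or mixed characteristic.

\section{Preparations}

\subsection{Global conventions}

Base rings are commutative and noetherian, and modules are finitely generated.
Let $R$ be a normal domain and $U \subset \Spec R$ an open set whose
complement has codimension at least two. We will use without comment that a
reflexive module is the module of its sections over $U$, that it is free in
codimension one, and that reflexive hulls commute with flat base change. Over
a regular local ring of dimension $d \ge 2$, a reflexive module has depth at
least two, hence projective dimension at most $d-2$.

\subsection{Logarithmic forms and derivations} \label{sec:log}

Let $X$ and $D$ be as in Theorem~\ref{thm:free div}, and let $f$ be a reduced
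local equation of $D$. A meromorphic $p$-form $\sigma$ is \emph{logarithmic}
if $f\sigma$ and $\dif f \wedge \sigma$ are regular.

A \emph{multiarrangement} $(\cA, \mathbf m)$ in $k^n$ is a finite set $\cA$ of
linear hyperplanes $H = \ker \alpha_H$ together with multiplicities
$\mathbf m(H) \ge 1$. Put $S = k[x_1, \dots, x_n]$. As in~\cite{ATW07}, the
module $D^p(\cA, \mathbf m)$ consists of those
$\theta \in \ext^p \Der_k(S)$ whose contraction with $\dif\alpha_H$ is
divisible by $\alpha_H^{\mathbf m(H)}$ for each $H \in \cA$. The
multiarrangement is \emph{free} if $D^1(\cA, \mathbf m)$ is free. The
following lemma is well known.

\begin{lem}[Logarithmic modules as exterior powers] \label{lem:log}
Both $\Omega_X^p(\log D)$ and $D^p(\cA, \mathbf m)$ are reflexive, and
\[ \Omega_X^p(\log D) \cong \ext^{[p]} \Omega_X^1(\log D), \qquad
   D^p(\cA, \mathbf m) \cong \ext^{[p]} D^1(\cA, \mathbf m). \]
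\end{lem}

\begin{proof}
Multiplication by $f$ identifies $\Omega_X^p(\log D)$ with the kernel of
$\dif f \wedge \colon \Omega_X^p \to \Omega_X^{p+1}|_D$. Likewise,
$D^p(\cA, \mathbf m)$ is the kernel of a map from a free module to a direct
sum of modules $S/(\alpha_H^{\mathbf m(H)})$. In each case the target has no
associated primes of height $\ge 2$, so the kernel is reflexive.

It therefore suffices to check the isomorphisms in codimension one. There we
may assume that the divisor is given by a coordinate $x_1$. The modules of
degree one then have the bases
$\dif x_1/x_1, \dif x_2, \dots, \dif x_n$ and
$x_1^{\mathbf m(H)}\partial_1, \partial_2, \dots, \partial_n$, respectively,
and the $p$-fold wedge products form bases in degree $p$.
\end{proof}

\subsection{Homogeneous spaces}

We need the following facts about reductive group schemes over $\Z$.

\begin{thm}[Reductive subgroups] \label{thm:red}
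Let $G$ be a reductive group scheme over $\Z$.
\begin{enumerate}
\item The quotient of $G$ by a central subgroup of multiplicative type is
reductive. In particular, it is smooth.
\item A homomorphism $G \to \GL_h$ with trivial scheme-theoretic kernel is a
closed immersion.
\item If $G \subset \GL_h$ is a closed subgroup, then the quotient $\GL_h/G$
is an affine scheme.
\end{enumerate}
\end{thm}

\begin{proof}
See~\cite[Cor.~3.3.5 and Thm.~5.3.5]{Con14} for the first two statements,
and~\cite[Thms.~9.4.1 and~9.7.5]{Alp14} for the third.
\end{proof}

\subsection{Two freeness theorems}

The first of these is used only for singular rings
in~(\ref{thm:free mod}.\ref{itm:free.2}). The second enters the proof of
Theorem~\ref{thm:pd mod}.

\begin{thm}[\v{C}esnavi\v{c}ius--Scholze] \label{thm:CS}
The Picard group of the punctured spectrum of a local complete intersection
ring of dimension at least three is torsion-free.
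\end{thm}

\begin{proof}
See~\cite[Thm.~1.1.3]{CS24}.
\end{proof}

\begin{thm}[Auslander--Goldman] \label{thm:AG}
Let $M$ be a reflexive module over a regular local ring $R$. If $\End_R(M)$ is
free, then so is $M$.
\end{thm}

\begin{proof}
See~\cite[Thm.~4.4]{AG60}.
\end{proof}

\subsection{Perfect complexes} \label{sec:perf}

Let $(R, \m, k)$ be a regular local ring of dimension $d$, with punctured
spectrum $U$. Complexes are graded cohomologically. We write $\Perf(R)$ for
the homotopy category of bounded complexes of finite free $R$-modules. It is a
symmetric monoidal category in which every object $P$ has a dual $P^\vee$, and
in which idempotents split. We have $\Hom(P, Q) = H^0(Q \otimes P^\vee)$.

The \emph{fibre} of $P$ is the graded vector space
$\overline P := H^\bullet(P \otimes_R k)$. Taking fibres is a symmetric
monoidal functor to graded vector spaces with the Koszul sign rule.
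Restriction to the derived category of $U$ is symmetric monoidal as well.
Every $P$ is isomorphic to a minimal complex, whose term in degree $i$ has
rank $\dim_k \overline P{}^i$.

\begin{lem}[Extension across the closed point] \label{lem:extend}
Assume that $\overline P$ is concentrated in degrees $\ge -b$. Then the
restriction map $H^0(P) \to H^0(U, P|_U)$ is injective if $b \le d-1$, and
bijective if $b \le d-2$.
\end{lem}

\begin{proof}
We may take $P$ to be minimal. A free module has local cohomology only in
degree $d$, so $H^i_\m(P) = 0$ for $i < d-b$. Now use the exact sequence
\[ H^0_\m(P) \longrightarrow H^0(P) \longrightarrow H^0(U, P|_U)
   \longrightarrow H^1_\m(P). \qedhere \]
\end{proof}

\section{Modules with a free exterior power}

In this section we prove Theorem~\ref{thm:free mod}. Fix $1 \le p \le r-1$ and
put $h = \binom rp$.

\begin{lem}[Kernel of the exterior power] \label{lem:kernel}
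The scheme-theoretic kernel of the homomorphism
$\ext^p \colon \GL_r \to \GL_h$ over $\Z$ is the group $\mu_p$ of scalar
matrices $t$ with $t^p = 1$.
\end{lem}

\begin{proof}
Let $B$ be a ring and $\gamma \in \GL_r(B)$ a matrix with $\ext^p \gamma = 1$.
Let $u_1, \dots, u_r$ be the standard basis of $B^r$. For a set $I$ of $p$
indices, $\gamma$ fixes the wedge product $u_I$. Hence it preserves
\[ \{ v \in B^r \mid v \wedge u_I = 0 \} = \bigoplus_{i \in I} B u_i. \]
Since $p \le r-1$, the sets $I$ containing a given index $i$ intersect in
$\{i\}$. So $\gamma$ is diagonal, say with entries $t_1, \dots, t_r$, and
$\prod_{i \in I} t_i = 1$ for all $I$. Comparing two sets which differ in one
element gives $t_1 = \dots = t_r$, and then $t_1^p = 1$. The reverse inclusion
is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free mod}]
By Lemma~\ref{lem:kernel} and Theorem~\ref{thm:red}, the group
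$G := \GL_r/\mu_p$ is a smooth closed subgroup of $\GL_h$, and $\GL_h/G$ is
affine.

Assume first that $R$ is strictly henselian. Let $U \subset \Spec R$ be the
free locus of $M$, let $\sE = M|_U$, and let $F \to U$ be the $\GL_r$-torsor
of frames of $\sE$. Choose a basis of $\ext^{[p]} M$. Expressing the $p$-th
exterior power of a frame in this basis defines a morphism
\[ \psi \colon F \longrightarrow \GL_h, \qquad
   \psi(\varphi \cdot \gamma) = \psi(\varphi) \cdot \ext^p \gamma. \]
It descends to a morphism $U \to \GL_h/G$. Since the target is affine and
$\Gamma(U, \O_U) = R$, the latter extends to an $R$-point of $\GL_h/G$. The
projection $\GL_h \to \GL_h/G$ is smooth and surjective, and $R$ is strictly
henselian, so this point lifts to $\GL_h(R)$. Changing the basis of
$\ext^{[p]} M$ by the lift, we may assume that $\psi$ takes values in $G$.

Now $\GL_r \to G$ is a $\mu_p$-torsor for the flat topology. Therefore
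$\psi^{-1}(1) \subset F$ is a $\mu_p$-torsor over $U$, that is, a reduction of
the structure group of $\sE$ to $\mu_p$. As $\mu_p$ acts by scalars, we get
$\sE \cong \sL^{\oplus r}$ for a line bundle $\sL$ with
$\sL^{\otimes p} \cong \O_U$. Taking sections over $U$
proves~(\ref{thm:free mod}.\ref{itm:free.1}).

For~(\ref{thm:free mod}.\ref{itm:free.2}), the hypotheses pass to the strict
henselization, and freeness descends along faithfully flat maps. So we may
assume $M \cong L^{\oplus r}$ as above. If $R$ is regular, then it is
factorial and $L$ is free. In general, suppose that $\p$ is a minimal prime of
the non-free locus of $L$. Then $R_\p$ is singular, hence a complete
intersection of dimension at least three. On its punctured spectrum, $L$ is a
torsion line bundle. By Theorem~\ref{thm:CS} this line bundle is trivial. So
$L_\p$ is free, a contradiction.
\end{proof}

\section{Exterior data in graded vector spaces}

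This section contains the linear algebra needed for Theorem~\ref{thm:pd mod}.
We begin by listing the properties of the action of $\sEnd(\sE)$ on
$\ext^p \sE$ that will be carried across the closed point. The list must not
mention $\sE$ itself, because we have no short complex extending $\sE$.

\subsection{Definition and basic example}

Consider a $\Q$-linear symmetric monoidal category with duals and with unit
object $\mathbf 1$. For an object $V$, we regard $V \otimes V^\vee$ as an
algebra under composition. We write identities between morphisms in terms of
elements. Any reordering of the symbols is carried out using the symmetry of
the category, so in graded vector spaces it contributes a Koszul sign.

\begin{dfn}[Exterior data] \label{dfn:datum}
An \emph{exterior datum of type $(r,p)$} consists of objects $A$ and $V$ and
morphisms
\[ A \otimes A \to A, \quad \mathbf 1 \to A, \quad
   \tau \colon A \to \mathbf 1, \quad
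   g \colon \mathbf 1 \to A \otimes A, \quad
   \rho \colon A \to V \otimes V^\vee \]
satisfying the following conditions, where $g = \sum g' \otimes g''$.
\begin{enumerate}
\item\label{ax:alg} The first two morphisms make $A$ an associative algebra
with unit $1$.
\item\label{ax:trace} $\tau(xy) = \tau(yx)$ and $\tau(1) = r$.
\item\label{ax:dual} $\sum g' \, \tau(g'' x) = x$.
\item\label{ax:simple} $\sum g' x g'' = \tau(x) \cdot 1$.
\item\label{ax:unit} $\rho(1) = p \cdot \id_V$.
\item\label{ax:quad} The morphism
$\Phi \colon A \otimes A \to V \otimes V^\vee$ defined by
\[ \Phi(x \otimes y) = \rho(x)\rho(y) - \rho(xy) \]
satisfies $\Phi(gz) = \Phi(zg) = -\Phi(z)$, the products being taken in the
algebra $A \otimes A$.
\end{enumerate}
\end{dfn}

\begin{lem}[The datum of a vector bundle] \label{lem:bundle}
Let $\sE$ be a vector bundle of rank $r$ on a $\Q$-scheme, and let
$1 \le p \le r-1$. Put $A = \sEnd(\sE)$ and $V = \ext^p \sE$. Let $\tau$ be
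the trace, $g$ the flip of $\sE \otimes \sE$, and $\rho$ the action by
derivations. This is an exterior datum of type $(r,p)$, and $\rho$ is split
injective.
\end{lem}

\begin{proof}
Locally, $g = \sum_{a,b} e_{ab} \otimes e_{ba}$ in terms of matrix units, and
conditions (\ref{ax:alg})--(\ref{ax:unit}) are immediate.
For~(\ref{ax:quad}), view $\ext^p \sE$ as the antisymmetric tensors in
$\sE^{\otimes p}$. Then $\Phi(z) = \sum_{i \ne j} z_{ij}$, where $z_{ij}$
denotes $z$ acting on the $i$-th and $j$-th factors. The transposition
$g_{ij}$ acts as $-1$ on antisymmetric tensors, so $\Phi(zg) = -\Phi(z)$.
Also $(gzg)_{ij} = z_{ji}$, so $\Phi(gzg) = \Phi(z)$. As $g^2 = 1$, we obtain
$\Phi(gz) = \Phi(gzg \cdot g) = -\Phi(z)$.

The map $\rho$ is induced by a map of representations of $\GL_r$ over $\Q$,
namely the derivative of $\ext^p$. This map is injective by
Lemma~\ref{lem:kernel}. It has an equivariant retraction by complete
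reducibility, which induces a retraction of $\rho$.
\end{proof}

\subsection{The width of an exterior datum}

The \emph{width} of a nonzero finite-dimensional graded vector space is the
difference between its largest and its smallest degree.

\begin{prp}[Lower bound for the width] \label{prp:width}
Let $k$ be a field of characteristic zero and $1 \le p \le r-1$. Let $(A, V)$
be an exterior datum of type $(r,p)$ in finite-dimensional graded $k$-vector
spaces. Assume that $V \ne 0$ and that $A$ is nonzero in some odd degree. Then
the width of $V$ is at least $\min\{p, r-p\}$.
\end{prp}

\begin{proof}
We may assume that $k$ is algebraically closed. For a graded vector space $W$
with a homogeneous basis $(w_a)$, write $|a|$ for the degree of $w_a$ and
$\eps_a = (-1)^{|a|}$. The matrix unit $e_{ab} \in \End(W)$ has degree
$|a| - |b|$. The supertrace is given by $\str(e_{ab}) = \eps_a \delta_{ab}$,
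and the flip of $W \otimes W$, with the Koszul sign, is
\[ s = \sum_{a,b} \eps_b \, e_{ab} \otimes e_{ba}. \]

\begin{clm} \label{clm:matrix}
There is a graded vector space $W$ and an isomorphism of graded algebras
$A \cong \End(W)$ under which $\tau = \str$ and $g = s$. In particular,
$\sum_a \eps_a = r$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:matrix}]
Let $I \subset A$ be a graded two-sided ideal containing a homogeneous element
$x \ne 0$. By~(\ref{dfn:datum}.\ref{ax:dual}) there is a homogeneous $y$ with
$\tau(yx) \ne 0$. Applying~(\ref{dfn:datum}.\ref{ax:simple}) to $yx$ gives
$1 \in I$. So $A$ has no nonzero proper graded ideals.

The grading defines an action of $k^*$ on $A$ by automorphisms, and the
invariant subspaces are the graded ones. The Jacobson radical is invariant,
hence zero. The divisible group $k^*$ acts trivially on the finite set of
simple factors of $A$, so these are graded ideals. Therefore $A$ is simple,
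and $A \cong \End(W)$ for some vector space $W$.

The derivation of $A$ which multiplies each homogeneous element by its degree
is inner, say equal to $[\eta, -]$. It is diagonalizable with integer
eigenvalues. Hence $\eta$ is diagonalizable, with eigenvalues differing by
integers. After subtracting a scalar, $\eta$ defines a grading of $W$ which
induces the given grading of $A$.

By~(\ref{dfn:datum}.\ref{ax:trace}), $\tau$ vanishes on supercommutators. For
$a \ne b$, these include
\[ [e_{aa}, e_{ab}] = e_{ab} \quad \text{and} \quad
   [e_{ab}, e_{ba}] = e_{aa} - \eps_a \eps_b \, e_{bb}. \]
So $\tau = \kappa \cdot \str$ for some $\kappa \in k$, and
$\kappa \str(1) = r \ne 0$. Condition~(\ref{dfn:datum}.\ref{ax:dual})
determines $g$ uniquely. Since $\sum \eps_b \, e_{ab} \str(e_{ba} x) = x$, it
gives $g = \kappa^{-1} s$. Now~(\ref{dfn:datum}.\ref{ax:simple}) with $x = 1$
reads $\kappa^{-1} \str(1) = \kappa \str(1)$, whence $\kappa = \pm 1$.
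Shifting the grading of $W$ by one changes the sign of $\str$, so we can
arrange that $\kappa = 1$.
\end{proof}

Put $E_{ab} = \rho(e_{ab})$ and $N_a = E_{aa}$. The operator $E_{ab}$ on $V$
is homogeneous of degree $|a| - |b|$.

\begin{clm} \label{clm:rel}
We have $\sum_a N_a = p$, and
\begin{align}
N_i E_{ab} - E_{ab} N_i &= (\delta_{ia} - \delta_{ib}) \, E_{ab}
  && \text{for all } i, a, b, \label{eqn:weight} \\
E_{ba} E_{ab} &= (1 - \eps_a N_a) \, N_b
  && \text{for } a \ne b. \label{eqn:ladder}
\end{align}
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:rel}]
The first assertion is~(\ref{dfn:datum}.\ref{ax:unit}).
By~(\ref{dfn:datum}.\ref{ax:quad}) we have $\Phi(szs) = \Phi(z)$. For
$z = e_{ii} \otimes e_{ab}$ we have $szs = e_{ab} \otimes e_{ii}$, and this
gives~\eqref{eqn:weight}. For $a \ne b$, we have
\[ s \cdot (e_{aa} \otimes e_{bb}) = \eps_a \, e_{ba} \otimes e_{ab}. \]
So $\Phi(sz) = -\Phi(z)$ yields
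$\eps_a (E_{ba} E_{ab} - N_b) = -N_a N_b$, which is~\eqref{eqn:ladder}.
\end{proof}

The operators $N_a$ commute and have degree zero. By a \emph{weight vector} we
mean a nonzero homogeneous $v \in V$ with $N_a v = \nu_a v$ for all $a$, where
$\nu_a \in k$. Weight vectors exist because $V \ne 0$. Let $v$ be one, and let
$a \ne b$. If $E_{ab} v \ne 0$, then by~\eqref{eqn:weight} it is again a
weight vector, with $\nu_a$ raised by one and $\nu_b$ lowered by one.

Call an index even or odd according to the parity of its degree. Since $A$ is
not concentrated in even degrees, there is an odd index $b$, which we now fix.
As $\sum_a \eps_a = r$, there are at least $r+1$ even indices.

\begin{clm} \label{clm:chain}
There is a weight vector $v$ with one of the following properties.
\begin{enumerate}
\item\label{itm:chain.1} $E_{a_j b} \cdots E_{a_1 b} \, v \ne 0$ for all
distinct even indices $a_1, \dots, a_j$ with $j \le p$.
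\item\label{itm:chain.2} $E_{b a_j} \cdots E_{b a_1} \, v \ne 0$ for all
distinct even indices $a_1, \dots, a_j$ with $j \le r-p$.
\end{enumerate}
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:chain}]
Only finitely many values $\nu_b$ occur among weight vectors. Choose a coset
of $\Z$ in $k$ containing some of them, and let $\beta^+$ and $\beta^-$ be the
largest and the smallest of those in that coset.

Suppose first that $\beta^+ \ne -1$, and choose $v$ with $\nu_b = \beta^+$.
For $a \ne b$ we have $E_{ba} v = 0$ by maximality. Then~\eqref{eqn:ladder},
with $a$ and $b$ interchanged, gives $(1 + \nu_b)\nu_a = 0$. Hence
$\nu_a = 0$ for all $a \ne b$, and $\nu_b = p$. We
prove~(\ref{clm:chain}.\ref{itm:chain.1}) by induction on $j$. The vector
$v' = E_{a_{j-1} b} \cdots E_{a_1 b} \, v$ satisfies $N_{a_j} v' = 0$ and
$N_b v' = (p-j+1) v'$. By~\eqref{eqn:ladder},
\[ E_{b a_j} E_{a_j b} \, v' = (p-j+1) \, v' \ne 0 \qquad
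   \text{for } j \le p. \]

Suppose now that $\beta^+ = -1$. Then $\beta^- \ne 0$, and we choose $v$ with
$\nu_b = \beta^-$. For $a \ne b$ we have $E_{ab} v = 0$ by minimality,
so~\eqref{eqn:ladder} gives $(1 - \eps_a \nu_a)\nu_b = 0$. Hence
$\nu_a = \eps_a$ for all $a \ne b$, and
\[ \nu_b = p - \sum_{a \ne b} \eps_a = p - r - 1. \]
The vector $v' = E_{b a_{j-1}} \cdots E_{b a_1} \, v$ satisfies
$N_{a_j} v' = v'$ and $N_b v' = (p-r+j-2) v'$. By~\eqref{eqn:ladder} and
induction,
\[ E_{a_j b} E_{b a_j} \, v' = (p-r+j-1) \, v' \ne 0 \qquad
   \text{for } j \le r-p. \]
This proves~(\ref{clm:chain}.\ref{itm:chain.2}).
\end{proof}

Let $m = p$ in the first case of Claim~\ref{clm:chain} and $m = r-p$ in the
second. Let $t_+$ and $t_-$ be the numbers of even indices $a$ with
$|a| > |b|$ and $|a| < |b|$, respectively. Since $b$ is odd,
$t_+ + t_- \ge r+1 > m$. Apply Claim~\ref{clm:chain} once with
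$\min\{m, t_+\}$ indices of the first kind, and once with $\min\{m, t_-\}$
indices of the second kind. Each operator changes the degree by at least one,
and the two products move the degree of $v$ in opposite directions. So the
width of $V$ is at least
\[ \min\{m, t_+\} + \min\{m, t_-\} \ge m. \qedhere \]
\end{proof}

\section{The projective dimension of exterior powers}

We now prove Theorem~\ref{thm:pd mod}. Projective dimension does not increase
under localization. So we may assume that $\dim R = c$, that $M$ is not free,
and that $M$ restricts to a vector bundle $\sE$ on the punctured spectrum $U$.
In particular, $c \ge 3$.

Put $e = \pd_R \ext^{[p]} M$. If $4e \ge c$, there is nothing to prove. We
therefore assume that $4e \le c-1$. This implies $3e \le c-2$, also when
$e = 0$.

Let $P$ be the minimal free resolution of $\ext^{[p]} M$, placed in degrees
$[-e, 0]$, and let $Q = P \otimes P^\vee$. Then $P|_U \cong \ext^p \sE$ and
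$Q|_U \cong \sEnd(\ext^p \sE)$. The fibre $\overline P$ has width $e$, and
$\overline Q$ lies in degrees $[-e, e]$.

\begin{clm} \label{clm:datum}
There is an exterior datum $(A, P)$ of type $(r,p)$ in $\Perf(R)$ whose
restriction to $U$ is the datum of $\sE$ from Lemma~\ref{lem:bundle}.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:datum}]
The fibre of $Q \otimes Q^\vee$ lies in degrees $\ge -2e$. By
Lemma~\ref{lem:extend}, restriction to $U$ is therefore an isomorphism between
the endomorphism rings of $Q$ and of $Q|_U$. By Lemma~\ref{lem:bundle}, there
is an idempotent endomorphism of $Q|_U$ with image $\rho(\sEnd(\sE))$. It
extends to an idempotent of $Q$, which splits. We obtain a direct summand
\[ \rho \colon A \longrightarrow Q = P \otimes P^\vee \]
extending the given map on $U$. The fibres of $A$ and $A^\vee$ lie in degrees
$[-e, e]$.

Each of the four remaining morphisms in Definition~\ref{dfn:datum} is given on
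$U$ by an element of $H^0(U, T|_U)$, where $T$ is a tensor product of at most
three factors $A$ or $A^\vee$. The fibre of $T$ lies in degrees $\ge -3e$. As
$3e \le c-2$, these morphisms extend to $\Perf(R)$ by Lemma~\ref{lem:extend}.

It remains to check the conditions. Associativity is an equality in
$\Hom(A^{\otimes 3}, A)$. Condition~(\ref{dfn:datum}.\ref{ax:quad}) consists
of equalities in $\Hom(A^{\otimes 2}, Q)$. All the other conditions are
equalities in
\[ \Hom(A, A), \quad \Hom(A^{\otimes 2}, R), \quad \Hom(R, R)
   \quad \text{or} \quad \Hom(R, Q). \]
Each of these groups has the form $H^0(T)$ with $\overline T$ in degrees
$\ge -4e$. Only the source and target of a morphism matter here, not the
objects through which it factors. Since $4e \le c-1$, Lemma~\ref{lem:extend}
allows us to check the equalities on $U$, where they hold by
Lemma~\ref{lem:bundle}.
\end{proof}

\begin{clm} \label{clm:odd}
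The fibre $\overline A$ is nonzero in some odd degree.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:odd}]
Otherwise, a minimal complex representing $A$ has terms only in even degrees,
so its differential vanishes. Since $A|_U \cong \sEnd(\sE)$ is concentrated in
degree zero, $A$ is then a free module in degree zero. Consequently
$\End_R(M) = \Gamma(U, \sEnd(\sE))$ is free. By Theorem~\ref{thm:AG}, so is
$M$, contrary to our assumption.
\end{proof}

Taking fibres in Claim~\ref{clm:datum} gives an exterior datum
$(\overline A, \overline P)$ of type $(r,p)$ in graded vector spaces over the
residue field, which has characteristic zero. By Claim~\ref{clm:odd},
Proposition~\ref{prp:width} applies. It shows that the width $e$ of
$\overline P$ is at least $\min\{p, r-p\}$. This proves
Theorem~\ref{thm:pd mod}. \qed

\begin{rem}
For $e = 0$, the argument reduces to the observation that $\End_R(M)$ is a
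direct summand of the free module $\End_R(\ext^{[p]} M)$. Thus for regular
rings containing $\Q$, the qualitative
statement~(\ref{thm:free mod}.\ref{itm:free.2}) is a short consequence of
Theorem~\ref{thm:AG}.
\end{rem}

\section{Divisors and arrangements}

\subsection{Proof of Theorems~\ref{thm:free div} and~\ref{thm:pd div}}

Let $R = \O_{X,x}$ and $M = \Omega_X^1(\log D)_x$. By Lemma~\ref{lem:log}, $M$
is reflexive of rank $n$ and $\ext^{[p]} M \cong \Omega_X^p(\log D)_x$. So
Theorem~\ref{thm:free div} follows
from~(\ref{thm:free mod}.\ref{itm:free.2}).

The non-free locus is cut out by the $n$-th Fitting ideal of
$\Omega_X^1(\log D)$. Hence a component of codimension $c$ through $x$ gives a
minimal prime of height $c$ in the non-free locus of $M$. Now
Theorem~\ref{thm:pd div} follows from Theorem~\ref{thm:pd mod}. \qed

\subsection{Proof of Corollary~\ref{cor:arr}}

The modules $D^p(\cA, \mathbf m)$ are graded, so their projective dimension
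can be computed after localizing at the origin. Moreover, every component of
the non-free locus passes through the origin. We conclude by
Lemma~\ref{lem:log} and Theorems~\ref{thm:free mod} and~\ref{thm:pd mod}. \qed

\subsection{Proof of Proposition~\ref{prp:sharp}}

All sheaves are replaced by their stalks at the origin. Let $f$ be an equation
of $D_0 \subset Y = \C^c$. Consider the Koszul complex
$K^j = \Omega_Y^j|_{D_0}$ with differential $\dif f \wedge$, and let
$Z^j \subset K^j$ be its cycles. By~\cite[Lemma~5.1]{Gra15}, multiplication by
$f$ gives exact sequences
\[ 0 \longrightarrow \Omega_Y^j \longrightarrow \Omega_Y^j(\log D_0)
   \longrightarrow Z^j \longrightarrow 0. \]
The hypersurface $D_0$ is normal, and its singular locus has codimension $c-1$
in $D_0$. So $H^j(K) = 0$ for $j \le c-2$ by~\cite[Thm.~1.11]{Gra15}. For
$1 \le j \le c-2$, we obtain an exact sequence
\[ 0 \longrightarrow K^0 \longrightarrow \cdots \longrightarrow K^{j-1}
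   \longrightarrow Z^j \longrightarrow 0. \]
Each $K^i$ has depth $c-1$, so $\depth Z^j \ge c-j$. The Auslander--Buchsbaum
formula now gives $\pd \Omega_Y^j(\log D_0) \le j$ for $j \le c-2$. By
reflexivity, we also have $\pd \Omega_Y^j(\log D_0) \le c-2$ for every $j$.

The cokernel of $K^{c-1} \to K^c$ is the Tjurina algebra of $D_0$, which is
nonzero and of finite length. Hence $\depth Z^{c-1} = 2 < c-1$, and
$\Omega_Y^{c-1}(\log D_0)$ is not free. Thus $D_0$ is non-free exactly at the
origin.

Finally, $\Omega_{\C^n}^p(\log D)$ is a direct sum of pull-backs of the
modules $\Omega_Y^j(\log D_0)$ with $j \le p$ along the flat projection
$\C^n \to Y$. For $p = 1$, the summand with $j = 1$ does occur. Both
assertions follow. \qed

\begin{thebibliography}{ATW07}

\bibitem[Abe26]{Abe26}
T.~Abe, \emph{Equivalence of freeness and higher order freeness of hyperplane
arrangements}, arXiv:2610.38550 (2026).

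\bibitem[ATW07]{ATW07}
T.~Abe, H.~Terao, and M.~Wakefield, \emph{The characteristic polynomial of a
multiarrangement}, Adv. Math. \textbf{215} (2007), 825--838.

\bibitem[Alp14]{Alp14}
J.~Alper, \emph{Adequate moduli spaces and geometrically reductive group
schemes}, Algebr. Geom. \textbf{1} (2014), 489--531.

\bibitem[AG60]{AG60}
M.~Auslander and O.~Goldman, \emph{Maximal orders}, Trans. Amer. Math. Soc.
\textbf{97} (1960), 1--24.

\bibitem[\v{C}S24]{CS24}
K.~\v{C}esnavi\v{c}ius and P.~Scholze, \emph{Purity for flat cohomology},
Ann. of Math. (2) \textbf{199} (2024), 51--180.

\bibitem[CTS79]{CTS79}
J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{Fibr\'es quadratiques et
composantes connexes r\'eelles}, Math. Ann. \textbf{244} (1979), 105--134.

\bibitem[Con14]{Con14}
B.~Conrad, \emph{Reductive group schemes}, Autour des sch\'emas en groupes,
Vol.~I, Panor. Synth\`eses, vol.~42/43, Soc. Math. France, 2014, 93--444.

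\bibitem[DS12]{DS12}
G.~Denham and M.~Schulze, \emph{Complexes, duality and Chern classes of
logarithmic forms along hyperplane arrangements}, Arrangements of
hyperplanes---Sapporo 2009, Adv. Stud. Pure Math., vol.~62, 2012, 27--57.

\bibitem[Gra15]{Gra15}
P.~Graf, \emph{The generalized Lipman--Zariski problem}, Math. Ann.
\textbf{362} (2015), 241--264; arXiv:1405.1244.

\bibitem[Hor64]{Hor64}
G.~Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring},
Proc. London Math. Soc. (3) \textbf{14} (1964), 689--713.

\bibitem[How89]{How89}
R.~Howe, \emph{Remarks on classical invariant theory}, Trans. Amer. Math. Soc.
\textbf{313} (1989), 539--570.

\bibitem[Leb77]{Leb77}
K.~Lebelt, \emph{Freie Aufl\"osungen \"au{\ss}erer Potenzen}, Manuscripta
Math. \textbf{21} (1977), 341--355.

\bibitem[MS01]{MS01}
M.~Musta\c{t}\u{a} and H.~Schenck, \emph{The module of logarithmic $p$-forms
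of a locally free arrangement}, J. Algebra \textbf{241} (2001), 699--719.

\bibitem[Sai80]{Sai80}
K.~Saito, \emph{Theory of logarithmic differential forms and logarithmic
vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980),
265--291.

\bibitem[Wal17]{Wal17}
U.~Walther, \emph{The Jacobian module, the Milnor fiber, and the $D$-module
generated by $f^s$}, Invent. Math. \textbf{207} (2017), 1239--1287.

\end{thebibliography}

\end{document}
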